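\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\flfr}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The strong Lefschetz property of flag varieties]{The strong Lefschetz property of Grassmannians and partial flag varieties in positive characteristic}
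\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology ring of a flag variety has the strong Lefschetz property in characteristic zero, and Patimo found the positive characteristics in which this persists for complete flag varieties. We find them for every partial flag variety of $GL_n$ and every irreducible compact Hermitian symmetric space. For these spaces the property holds when the characteristic exceeds the dimension, and otherwise fails outside an explicit list, which contains infinite families. For symplectic Grassmannians, in contrast, no lower bound on the characteristic that is linear in the dimension suffices.

The main step is a numerical criterion for products of Grassmannians and spinor varieties. It says that a prime divides a Lefschetz determinant exactly when a Frobenius power of the hyperplane class forces it to.
\end{abstract}

\maketitle

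\section{Introduction}\label{sec:intro}

Let $K$ be an infinite field, and let $X=G/P$ be a complex flag variety of dimension $t$. We write $A(X)$ for the graded algebra with $A(X)_j=H^{2j}(X;K)$. We say that $X$ has the {\em strong Lefschetz property} over $K$ if there is a class $\ell\in A(X)_1$ for which
\[
    \times\ell^{t-2j}\colon A(X)_j\longrightarrow A(X)_{t-j}
\]
is bijective whenever $0\le j\le t/2$. Such a class is a {\em strong Lefschetz element}.

In characteristic zero the property follows from the hard Lefschetz theorem. Stanley~\cite{St} deduced from it the Sperner property of Bruhat orders, and these rings have since been basic examples in the algebraic theory (see~\cite{HMMNWW}). In positive characteristic, the case of complete flags is settled by a theorem of Patimo.

\begin{theorem}[\cite{Pa}]\label{thm:Patimo}
Let $G$ be simple, $B$ a Borel subgroup, and $K$ of characteristic $p>0$. Then $G/B$ has the strong Lefschetz property if and only if $p>\dim G/B$, or the type of $G$ and the prime $p$ form one of the pairs $(A_2,2)$, $(B_2,3)$, $(G_2,5)$.
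\end{theorem}

Products of projective spaces, whose cohomology rings are the monomial complete intersections, are also understood. Cook~\cite{Co} bounded the bad primes using a determinant of Proctor, produced failures with the Frobenius map, and settled factors of equal dimension as well as characteristic two. Lundqvist and Nicklasson~\cite{LN} and Nicklasson~\cite{Ni} completed that classification; see also~\cite{KMRR}. For Grassmannians, Proctor~\cite{Pr90} evaluated the Lefschetz determinants as products, and his formula shows that $p>t$ is sufficient. It is a quotient of factorials with heavy cancellation, and to our knowledge the primes $p\le t$ that survive the cancellation had not been determined.

We classify the strong Lefschetz property, in every characteristic, for the irreducible compact Hermitian symmetric spaces, Grassmannians included (see Theorem~\ref{thm:hermitian}), and for all partial flag varieties of $GL_n$ (see Theorem~\ref{thm:flags}). We also show that the bound in Theorem~\ref{thm:Patimo} does not extend to arbitrary $G/P$, even up to a constant factor (see Proposition~\ref{pro:symplectic}). We do not classify the remaining spaces $G/P$.

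Section~\ref{sec:tools} collects the known tools that we need. In Section~\ref{sec:criterion} we attach an integer $M_q(X)$ to each power $q$ of $p$, and prove that a product of Grassmannians and spinor varieties has the property exactly when $M_q(X)<q$ for all $q$ (with $p$ odd if a spinor variety occurs). Sections~\ref{sec:grass}, \ref{sec:herm}, and~\ref{sec:flags} treat Grassmannians, the other Hermitian symmetric spaces, and partial flag varieties, respectively. Section~\ref{sec:conclusions} assembles the classifications and poses two questions.

\section{Detecting the strong Lefschetz property}\label{sec:tools}

From now on $K$ has characteristic $p>0$, and a {\em power of $p$} is a number $q=p^e$ with $e\ge1$. We write $[a]_q$ for the residue of $a$ in $\{0,\dots,q-1\}$.

Failure will usually be shown by the following observation. Suppose $0\ne u\in A(X)_d$ and $\ell^cu=0$, where $2d+c\le t$. Then $\ell^{t-2d}u=0$, so $\ell$ is not a strong Lefschetz element.

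\subsection{Fibrations}

In the other direction we use a standard degeneration (see \cite{HW,Mc,Pa}).

\begin{lemma}\label{lem:bundle}
Let $X=G/P\to Y=G/Q$ be a projection of flag varieties with fibre $F$. If $Y\times F$ has the strong Lefschetz property, then so does $X$.
\end{lemma}
\begin{proof}
By the Leray--Hirsch theorem, $A(X)=A(Y)\otimes C$ as an $A(Y)$-module, where $C$ is a graded subspace that restricts isomorphically to $A(F)$. Let $\ell_Y+\ell_F$ be a strong Lefschetz element of $Y\times F$, and lift $\ell_F$ to $C$. Multiplication by $\ell_F$ on $A(X)$ is a sum $\sum_{i\ge0}T_i$, where $T_i$ raises the $A(Y)$-degree by $i$, and $T_0$ is multiplication by $\ell_F$ on $A(Y)\otimes A(F)$.

For $\varepsilon\in K^*$, let $g$ act on $A(Y)_i\otimes C$ by $\varepsilon^i$. Conjugation by $g$ turns multiplication by $\varepsilon^{-1}\ell_Y+\ell_F$ into $\ell_Y+\sum_i\varepsilon^iT_i$. The relevant determinants of powers of this operator are polynomials in $\varepsilon$ that are non-zero at $\varepsilon=0$. Since $K$ is infinite, they are all non-zero at some $\varepsilon\ne0$.
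\end{proof}

\subsection{The minuscule model}\label{sub:model}

Let $\Gr(k,n)$ be the Grassmannian of $k$-planes in $\CC^n$. For $m\ge3$, let $S_m$ be the spinor variety of type $D_{m+1}$, which has dimension $m(m+1)/2$. Until the end of Section~\ref{sec:criterion}, $X$ is a product of varieties of these two kinds.

A strong Lefschetz element satisfies $\ell^t\neq0$, so it involves the hyperplane class of every factor. By rescaling the gradings of the factors, we may take $\ell$ to be the sum of these classes. Let $D_j$ be the absolute value of the determinant of
\[
    \times\ell^{t-2j}\colon H^{2j}(X;\ZZ)\longrightarrow H^{2t-2j}(X;\ZZ).
\]
Then $X$ has the strong Lefschetz property if and only if $p$ divides no $D_j$.

Let $\Phi$ be the root system of $X$. Its components have type $A$ or $D$, and we identify roots with coroots. Write $\alpha_i$ for the simple roots, $w_0$ for the longest element of the Weyl group, and $\rho$ for the half-sum of the positive roots. Thus $\hgt\alpha=\ip{\alpha}{\rho}$.

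Let $\Omega$ be the set of weights of the minuscule representation belonging to $X$. By Chevalley's formula, $H^*(X;\ZZ)$ is identified with a lattice in this representation as follows (see \cite{Pr84,Gr}). It has a basis $v_\mu$, $\mu\in\Omega$, with $v_\mu$ in degree
\[
    d(\mu)=\ip{\mu}{\rho}+t/2.
\]
The Chevalley generators act by $E_iv_\mu=v_{\mu+\alpha_i}$ and $F_iv_\mu=v_{\mu-\alpha_i}$, where $v_\nu=0$ for $\nu\notin\Omega$. Multiplication by $\ell$ is $E=\sum_iE_i$.

We use the following coordinates. For $\Gr(k,n)$, the positive roots are $\epsilon_a-\epsilon_{a'}$ with $0\le a'<a\le n-1$, of height $a-a'$. The weights are the sums of $k$ distinct $\epsilon_a$. For $S_m$, the positive roots are $\epsilon_i\pm\epsilon_{i'}$ with $0\le i'<i\le m$, of height $i\pm i'$. The weights are $\frac12\sum\pm\epsilon_i$, where the signs of $\epsilon_1,\dots,\epsilon_m$ are arbitrary and determine that of $\epsilon_0$.

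\section{Locating the bad primes}\label{sec:criterion}

\subsection{A product formula}

Set $h_j=\dim A(X)_j$ and $\delta_j=h_j-h_{j-1}$. For Grassmannians and for products of projective spaces, the next formula is Proctor's~\cite{Pr90}. We include the $\mathfrak{sl}_2$ argument, since we need the formula in terms of heights of roots.

\begin{proposition}\label{pro:det}
Put $N(\mu)=\prod_{\alpha>0}(\hgt\alpha)^{\ip{\mu}{\alpha}}$. For $0\le j\le t/2$,
\[
    D_j=\prod_{i=0}^{j}\left(\frac{(t-i-j)!}{(j-i)!}\right)^{\delta_i}\cdot\prod_{d(\mu)=j}N(\mu).
\]
\end{proposition}
\begin{proof}
Write $2\rho=\sum c_i\alpha_i$. We first check that $N(\alpha_i)=c_i$. In type $A_{n-1}$ we have $N(\epsilon_a)=a!/(n-1-a)!$, and so $N(\epsilon_a-\epsilon_{a-1})=a(n-a)$. In type $D_{m+1}$ we have $N(\epsilon_0)=1$ and $N(\epsilon_i)=(m+i)!/(2\,(m-i)!)$ for $i\ge1$. Hence $N(\epsilon_1\pm\epsilon_0)=m(m+1)/2$, and $N(\epsilon_i-\epsilon_{i-1})=(m+i)(m-i+1)$ for $i\ge2$. In both types these are the coefficients of $2\rho$.

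The operators $E$ and $F=\sum c_iF_i$ generate a copy of $\mathfrak{sl}_2$, with $[E,F]$ acting as $2j-t$ in degree $j$. Give $H^*(X;\RR)$ the inner product in which the $v_\mu$ are orthogonal and $\|v_\mu\|^2=N(\mu)$. As $N(\mu+\alpha_i)=c_iN(\mu)$, the operator $F$ is adjoint to $E$. So $H^*(X;\RR)$ is an orthogonal sum of irreducible $\mathfrak{sl}_2$-modules, $\delta_i$ of which occupy the degrees $i,\dots,t-i$.

On such a module, $E$ multiplies squared lengths in degree $i+u$ by $(u+1)(t-2i-u)$. Therefore $E^{t-2j}$ multiplies lengths in degree $j$ by $(t-i-j)!/(j-i)!$. Comparing volumes gives
\[
    D_j^2\prod_{d(\mu)=t-j}N(\mu)=\prod_{i=0}^{j}\left(\frac{(t-i-j)!}{(j-i)!}\right)^{2\delta_i}\prod_{d(\mu)=j}N(\mu).
\]
Finally, $-w_0$ permutes the positive roots and preserves their heights. Thus $d(w_0\mu)=t-d(\mu)$ and $N(w_0\mu)=N(\mu)^{-1}$, and the formula follows.
\end{proof}

\subsection{Offsets}

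For the rest of this section, {\em $p$ is odd if $X$ has a spinor factor}. Let $q$ be a power of $p$. The roots of height divisible by $q$ form a subsystem $\Phi_q$; let $\rho_q$ be the half-sum of its positive roots. We define the {\em offset} of $\mu\in\Omega$, and the largest offset, by
\[
    o_q(\mu)=\ip{\mu}{2\rho-2q\rho_q},\qquad M_q(X)=\max_{\mu\in\Omega}o_q(\mu).
\]
Since $o_q(w_0\mu)=-o_q(\mu)$, the least offset is $-M_q(X)$. Clearly $M_q(X\times X')=M_q(X)+M_q(X')$. If $q>t$, then $\Phi_q$ is empty and $M_q(X)=t$.

Given $n$ and $q$, we always write
\begin{equation}\label{eq:division}
    n=bq+r,\qquad 0\le r<q,\qquad s=q-r.
\end{equation}
For $0\le a\le n-1$, put $\omega(a)=[a]_q-[n-1-a]_q$. The $n$ values of $\omega$ are
\begin{equation}\label{eq:list}
\begin{aligned}
    &r-1,\ r-3,\ \dots,\ 1-r,&&\text{each taken $b+1$ times, and}\\
    &s-1,\ s-3,\ \dots,\ 1-s,&&\text{each taken $b$ times.}
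\end{aligned}
\end{equation}
The first row comes from the residues below $r$, and is empty if $r=0$. The second comes from the other residues.

\begin{lemma}\label{lem:offsets}
The vector $\rho-q\rho_q$ is orthogonal to $\Phi_q$. Moreover:
\begin{enumerate}
    \item[(i)] $M_q(\Gr(k,n))$ is the sum of the $k$ largest terms of \eqref{eq:list}, counted with multiplicity.
    \item[(ii)] With $n=2m+1$, we have $2M_q(S_m)=(b+1)\lfloor r^2/4\rfloor+b\lfloor s^2/4\rfloor$.
\end{enumerate}
\end{lemma}
\begin{proof}
In type $A_{n-1}$, the system $\Phi_q$ consists of one system of type $A$ for each residue class in $\{0,\dots,n-1\}$. On each class, $\rho$ is an arithmetic progression with difference $q$. So $\rho-q\rho_q$ is constant on the class, and equals the average of $\rho$ there. This gives the orthogonality. The class of $a$ runs from $[a]_q$ to $n-1-[n-1-a]_q$, and $\ip{\epsilon_a}{\rho}=a-(n-1)/2$. Hence the average is $\omega(a)/2$, and (i) follows.

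In type $D_{m+1}$, put $\epsilon_{-i}=-\epsilon_i$ for $1\le i\le m$. As $q$ is odd, $\Phi_q$ consists of the roots supported on $\{\epsilon_i : q\mid i\}$, together with one system of type $A$ on $\{\epsilon_i: |i|\le m,\ i\equiv x\}$ for each pair $\pm x$ of non-zero residues. On the first part $\rho=q\rho_q$. On the others the previous paragraph applies. This gives the orthogonality, and also $\ip{\epsilon_i}{\rho-q\rho_q}=\omega(m+i)/2$ for all $i$. Hence
\[
    2M_q(S_m)=\sum_{i=1}^m|\omega(m+i)|.
\]
Since $\omega(m-i)=-\omega(m+i)$, this is the sum of the positive terms of \eqref{eq:list}, which gives (ii).
\end{proof}

We isolate the properties of offsets that matter. A {\em $q$-system} is a finite set with a degree function $d$ taking values in $\{0,\dots,t\}$, an integer-valued function $o$, and an involution $\mu\mapsto\mu^*$, such that
\begin{equation}\label{eq:system}
    o(\mu)\equiv2d(\mu)-t\pmod q,\qquad o(\mu^*)=o(\mu),\qquad d(\mu)+d(\mu^*)=t+o(\mu).
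\end{equation}

We need two examples. The first is $\Omega$ with $o=o_q$, the involution being the longest element $w_q$ of the Weyl group of $\Phi_q$. The congruence holds because $\ip{\mu}{2\rho_q}$ is an integer. By Lemma~\ref{lem:offsets}, $w_q$ fixes $\rho-q\rho_q$, and it negates $\rho_q$. Thus $\rho+w_q\rho=2\rho-2q\rho_q$, and the other two conditions follow.

The second example, $\overline\Omega$, consists of $\delta_i$ copies of the set $\{(i,j): i\le j\le t-i\}$ for each $0\le i\le t/2$. Here $(i,j)$ has degree $j$ and offset
\[
    \bar o_q(i,j)=[j-i]_q-[t-i-j]_q.
\]
The involution reverses each residue class of the interval $[i,t-i]$. The class of $j$ runs from $i+[j-i]_q$ to $t-i-[t-i-j]_q$, which gives \eqref{eq:system}. Note that $\overline\Omega$ has $h_j$ elements of degree $j$, and that $|\bar o_q|<q$.

\begin{lemma}\label{lem:rigid}
Suppose a $q$-system has $h_j$ elements of degree $j$ for each $j\in\ZZ$, and $|o|<q$. Then each sum $\sum_{d(\mu)=j}o(\mu)$ is determined by $t$, $q$, and the sequence $(h_j)$.
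\end{lemma}
\begin{proof}
Fix a residue class of degrees $j$ modulo $q$. The number $c=[2j-t]_q$ is constant on this class, and the only possible offsets in these degrees are $c$ and $c-q$. Let $P_j$ and $Q_j$ count the elements of degree $j$ with offset $c$ and $c-q$, respectively.

The degree $j'=t-j+c$ lies in the same class as $j$. The involution gives $P_j=P_{j'}$ and $Q_{j'}=Q_{j-q}$. Hence
\[
    Q_j=h_j-P_{j'}=h_j-h_{j'}+Q_{j-q}.
\]
As $Q_j=0$ for $j<0$, this determines every $Q_j$, and with it the sum $ch_j-qQ_j$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $X$ be a product of Grassmannians and spinor varieties, and suppose $p$ is odd if a spinor variety occurs. Then $X$ has the strong Lefschetz property if and only if $M_q(X)<q$ for every power $q$ of $p$. In particular, it has the property if $p>t$.
\end{theorem}
\begin{proof}
Suppose $M=M_q(X)\ge q$ for some $q$. The space $A(X)$ is a representation of the simply connected Chevalley group over $K$ with root system $\Phi$, and hence a restricted representation of its Lie algebra. Thus $E^q$ acts as an element of the Lie algebra. This element has weight $2q$ for the cocharacter $2\rho$, so it is a combination of root vectors of height $q$. By Lemma~\ref{lem:offsets}, multiplication by $\ell^q$ therefore preserves the span $W$ of the $v_\mu$ with $o_q(\mu)=-M$.

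Let $d$ be the least degree occurring in $W$, and take $0\ne u\in W_d$. By \eqref{eq:system}, the greatest degree in $W$ is $t-M-d$, and $t-M-2d$ is a non-negative multiple of $q$. Hence $\ell^cu=0$ for $c=t-M-2d+q$. Since $2d+c\le t$, the property fails.

Conversely, suppose $M_q(X)<q$ for all $q$. By Proposition~\ref{pro:det} and Legendre's formula, the exponent of $p$ in $D_j$ is the sum, over all powers $q$ of $p$, of
\[
    \nu_q=\sum_{i=0}^j\delta_i\left(\flfr{t-i-j}{q}-\flfr{j-i}{q}\right)+\sum_{d(\mu)=j}\ip{\mu}{2\rho_q}.
\]
We have
\[
    q\left(\flfr{t-i-j}{q}-\flfr{j-i}{q}\right)=t-2j+\bar o_q(i,j),\qquad q\ip{\mu}{2\rho_q}=2j-t-o_q(\mu).
\]
As $\sum_{i\le j}\delta_i=h_j$, it follows that
\[
    q\nu_q=\sum_{i=0}^j\delta_i\,\bar o_q(i,j)-\sum_{d(\mu)=j}o_q(\mu).
\]
Lemma~\ref{lem:rigid} applies to both $\overline\Omega$ and $\Omega$, so the two sums agree. Thus every $\nu_q$ is zero, and $p\nmid D_j$.
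\end{proof}

Only the powers $q\le t$ need to be tested. For products of projective spaces, the theorem is another form of the classification in \cite{Co,LN,Ni}.

\section{The strong Lefschetz property for Grassmannians}\label{sec:grass}

Projective spaces have the property in every characteristic, and $\Gr(k,n)\cong\Gr(n-k,n)$. We therefore assume $2\le k\le n/2$ and $p\le t=k(n-k)$.

Suppose $q\le t$ and $M_q(\Gr(k,n))<q$. Then, in the notation of \eqref{eq:division},
\begin{equation}\label{eq:br}
    b\ge1\quad\text{and}\quad r\ge1.
\end{equation}
Indeed, if $n\le q$, then $M_q=t\geq q$. If $r=0$ and $b\ge2$, then $M_q\ge2(q-1)\ge q$. Here and below we use that the $k$ largest terms of the symmetric list \eqref{eq:list} are non-negative.

\begin{proposition}\label{pro:gr2}
Let $n\ge4$ and $p\le t=2n-4$, and let $q$ be the largest power of $p$ with $q\le t$. Then $\Gr(2,n)$ has the strong Lefschetz property if and only if one of the following holds:
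\begin{enumerate}
    \item[(i)] $p$ is odd and $2n\equiv\pm1\pmod q$;
    \item[(ii)] $2n=3p-3$; or
    \item[(iii)] $p=2$ and $n=5$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $q'\le t$ be any power of $p$, and define $b,r,s$ using $q'$. When \eqref{eq:br} holds, Lemma~\ref{lem:offsets} shows that $M_{q'}$ is the largest of $2r-2$, $q'-2$, and either $2s-2$ (if $b\ge2$) or $2s-4$ (if $b=1$). Hence $M_{q'}<q'$ if and only if $r\geq 1$ and
\begin{equation}\label{eq:gr2}
    b\ge2\ \text{ and }\ |2r-q'|\le1,\qquad\text{or}\qquad b=1\ \text{ and }\ -3\le2r-q'\le1.
\end{equation}

Let $p$ be odd. Then $2r-q'$ is odd, lies in $[-q',q')$, and is congruent to $2n$ modulo $q'$. So it equals $\pm1$ exactly when $2n\equiv\pm1\pmod{q'}$. In case (i), $2n\mp1$ is an odd multiple of $q$ larger than $q$, so $n>q$. Thus \eqref{eq:gr2} holds for every $q'\le q$.

If (i) fails, then \eqref{eq:gr2} holds for $q'=q$ exactly when $2n=3q-3$. For $q=p$ this is (ii), and there is no other power to test. For $q>p$, the power $q'=p$ has $b\ge2$ and $2n\equiv-3\not\equiv\pm1\pmod p$, so the property fails.

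Let $p=2$. Taking $q'=2$ shows that $n$ must be odd. Taking $q'=4$ then forces $b=r=1$, that is, $n=5$. For $n=5$ these are the only powers to test, and both satisfy \eqref{eq:gr2}.
\end{proof}

\begin{proposition}\label{pro:gr3}
Let $3\le k\le n/2$ and $p\le k(n-k)$. Then $\Gr(k,n)$ has the strong Lefschetz property if and only if $p=5$ and $(k,n)$ is $(3,6)$ or $(3,7)$.
\end{proposition}
\begin{proof}
Let $q$ be the largest power of $p$ with $q\le t$. As $t\ge9$, we have $q\ge5$. Suppose $M_q<q$, so that \eqref{eq:br} holds. The terms $r-1,r-1,s-1$ of \eqref{eq:list} have sum $q+r-3$, whence $r\le2$. If $b\ge2$, then the terms $r-1,s-1,s-1$ give $s\le2$, contrary to $q\ge5$. So $b=1$, and the terms $r-1,s-1,s-3$ give $s\le4$. Thus $q=5$ and $n\in\{6,7\}$, which forces $k=3$.

In these two cases $q=5$ is the only power to test, and $M_5$ equals $3+1+0$ and $2+1+1$, respectively.
\end{proof}

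\begin{remark}
For $\Gr(3,6)$, Proposition~\ref{pro:det} gives $(D_0,\dots,D_4)=(42,42,21,2,2)$. For $\Gr(2,6)$ it gives $(14,14,3,3,1)$. In both cases the prime $5$ is absent, as the two propositions predict.
\end{remark}

\section{The strong Lefschetz property for the other Hermitian symmetric spaces}\label{sec:herm}

The remaining irreducible compact Hermitian symmetric spaces are the spinor varieties, the Lagrangian Grassmannians, the quadrics, the Cayley plane, and the Freudenthal variety. Each has Picard rank one, so the numbers $D_j$ can be defined as in Subsection~\ref{sub:model}.

\subsection{Spinor varieties and Lagrangian Grassmannians}

Let $L_m$ be the Grassmannian of Lagrangian subspaces of $\CC^{2m}$. We recall three facts from~\cite{Pg}. The cohomology rings of $L_m$ and $S_m$ become isomorphic after inverting $2$. In $L_m$, the square of the hyperplane class is divisible by $2$. The special Schubert classes $\tau_i$ of $S_m$ satisfy $\tau_i^2\equiv\tau_{2i}\pmod2$, where $\tau_i=0$ for $i>m$.

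\begin{proposition}\label{pro:spinor}
Let $X$ be $S_m$ or $L_m$, where $m\ge3$, and let $p\le t=m(m+1)/2$. Then $X$ has the strong Lefschetz property if and only if $(m,p)$ is one of
\[
    (3,3),\ (3,5),\ (4,5),\ (4,7),\ (5,3),\ (5,5),\ (5,7),\ (6,3),\ (6,5),\ (7,11).
\]
\end{proposition}
\begin{proof}
Let $p=2$. In $A(L_m)$ we have $\ell^2=0$. In $A(S_m)$ we have $\ell^q=0$ for the power of two with $m<q\le2m$, and $2m\le t$. So the property fails for both.

For odd $p$ it suffices to treat $S_m$. Put $n=2m+1\ge7$, and let $q\le t$ be a power of $p$. If $b=0$, then $M_q=t\ge q$. For $b\ge1$, by Lemma~\ref{lem:offsets} we must solve
\begin{equation}\label{eq:spin}
    (b+1)\lfloor r^2/4\rfloor+b\lfloor s^2/4\rfloor<2(r+s).
\end{equation}
Since $n$ and $q$ are odd, $r\equiv b+1$ and $s\equiv b\pmod2$.

If $b=1$, then \eqref{eq:spin} reads $2(r-2)^2+(s-4)^2<25$. This means $r\in\{0,2,4\}$ and $s\in\{1,3,5,7\}$.

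If $b=2$, then it reads $(3r+1)(r-3)+2s(s-4)<0$. So $(r,s)$ is $(1,2)$, $(1,4)$, or $(3,2)$.

If $b\ge3$, then the left side is at least $3(q^2-1)/8$, which excludes $q\ge7$. For $q=5$ it is at least $4\lfloor r^2/4\rfloor+3\lfloor s^2/4\rfloor\ge10$, which is also too large. For $q=3$ the solutions are $(b,r)=(3,2)$ and $(4,1)$.

Altogether, the solutions with $n\ge7$ are as follows.
\[
\begin{array}{c|ccccc}
    q&3&5&7&9&11\\ \hline
    n&7,11,13&7,9,11,13&7,9,11&11,13&15
\end{array}
\]
By Theorem~\ref{thm:criterion}, the property holds exactly when $(q,2m+1)$ appears in this table for every power $q\le t$ of $p$. This gives the stated list.
\end{proof}

\subsection{Quadrics and the exceptional spaces}

\begin{proposition}\label{pro:exceptional}
The strong Lefschetz property fails for exactly the following primes:
\begin{enumerate}
    \item[(i)] $p=2$, for a smooth quadric of dimension $t\ge3$;
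    \item[(ii)] $p\in\{2,3,13\}$, for the Cayley plane $(t=16)$;
    \item[(iii)] $p\in\{2,3,5,7,19,23\}$, for the Freudenthal variety $(t=27)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Poincar\'e duality, $D_j$ is the absolute value of the determinant of the form $(u,v)\mapsto\int uv\,\ell^{t-2j}$ on $H^{2j}(X;\ZZ)$. For a quadric and $j<t/2$, this group is generated by $\ell^j$, so $D_j=2$. This proves (i).

In the other two cases, multiplication by $\ell$ is read from the Hasse diagram of Schubert classes (see \cite{CMP}). For the Freudenthal variety, the map from degree $j$ to degree $j+1$ is the identity of $\ZZ$ for $j\le3$. In suitably ordered Schubert bases, the next maps are
\[
\begin{array}{ll@{\qquad}ll}
    j=4:&a\mapsto(a,a),&j=9:&(a,b,c)\mapsto(a+b,b+c,c),\\
    j=5:&(a,b)\mapsto(a,a+b),&j=10,11:&(a,b,c)\mapsto(a,a+b,b+c),\\
    j=6,7:&(a,b)\mapsto(a+b,b),&j=12:&(a,b,c)\mapsto(a+b,b,b+c).\\
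    j=8:&(a,b)\mapsto(a,a+b,b),
\end{array}
\]
The matrix of the form in degree $13$ has zeros on the diagonal and ones elsewhere. The square maps above are unimodular, so $D_j$ is constant on each of the ranges $0\le j\le4$, $5\le j\le8$, and $9\le j\le13$.

The two basis vectors of degree $5$ map to $(26,19,37)$ and $(19,14,28)$ in degree $13$. Their Gram matrix is
\[
    \begin{pmatrix}4318&3206\\3206&2380\end{pmatrix},
\]
and $D_0$ is the sum of its entries. So the three values of $D_j$ are
\[
    13110=2\cdot3\cdot5\cdot19\cdot23,\qquad 1596=2^2\cdot3\cdot7\cdot19,\qquad 2.
\]
This proves (iii).

For the Cayley plane, the maps for $j\le2$ are the identity, and those for $3\le j\le7$ are the ones listed above for $j+1$. The three Schubert classes of degree $8$ are orthonormal. The basis vectors of degree $4$ map to $(3,4,1)$ and $(2,3,1)$. Hence $D_j=78$ for $j\le3$, and $D_j=26\cdot14-19^2=3$ for $4\le j\le7$. This proves (ii).
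\end{proof}

\section{The strong Lefschetz property for partial flag varieties}\label{sec:flags}

Let $X=\Fl(k_1,\dots,k_c)$ be the variety of flags in $\CC^n$ whose successive quotients have dimensions $k_1,\dots,k_c\ge1$. It is homeomorphic to $U(n)/\prod U(k_i)$, so we may assume $k_1\le\dots\le k_c$. Having treated Grassmannians, we also assume $c\ge3$. Put
\[
    k=k_c,\qquad m=n-k,\qquad f=\sum_{i<j<c}k_ik_j.
\]
Then $t=mk+f$. Moreover $f\ge m-1$, with equality only for $X=\Fl(1,m-1,k)$.

\subsection{General bounds}

\begin{proposition}\label{pro:flag-large}
If $p>t$, then $X$ has the strong Lefschetz property.
\end{proposition}
\begin{proof}
Forgetting one subspace of the flag is a fibration whose fibre is a Grassmannian. By repeated use of Lemma~\ref{lem:bundle}, it suffices to treat a product of Grassmannians of total dimension $t$. Theorem~\ref{thm:criterion} applies to that product.
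\end{proof}

To find failures we embed $A(X)$ in a larger ring. Let $X'=\Fl(1,\dots,1,k)$, with $m$ ones. Pull-back gives inclusions
\[
    A(\Gr(m,n))\subseteq A(X)\subseteq A(X').
\]
The ring $A(X')$ is generated by the first Chern classes $x_1,\dots,x_m$ of the duals of the tautological line bundles. Put $\Delta=\prod_{i<j}(x_i-x_j)$. The integral of a polynomial $g$ over $X'$ is, up to a fixed sign, the coefficient of $(x_1\cdots x_m)^{n-1}$ in $g\Delta$ (see \cite{DP}). By Poincar\'e duality,
\begin{equation}\label{eq:gysin}
    g=0\text{ in }A(X')\quad\Longleftrightarrow\quad g\Delta\in(x_1^n,\dots,x_m^n).
\end{equation}

\begin{lemma}\label{lem:frobenius}
Let $q$ be a power of $p$, and let $I$ be an $m$-element subset of $\{0,\dots,n-1\}$. Put
\[
    d(I)=\sum_{a\in I}a-\binom m2,\qquad w(I)=\sum_{a\in I}\flfr{n-1-a}{q}.
\]
If $2d(I)+q(w(I)+1)\le t$, then $X$ fails to have the strong Lefschetz property.
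\end{lemma}
\begin{proof}
The Schur polynomial $u=\det(x_i^a)_{1\le i\le m,\,a\in I}/\Delta$ has degree $d(I)$. It lies in $A(\Gr(m,n))$, and it is non-zero by \eqref{eq:gysin}.

Any $\ell\in A(X)_1$ is a linear form in the $x_i$, so $\ell^{q(w(I)+1)}$ is a form of degree $w(I)+1$ in the $x_i^q$. Multiplying a monomial of $u\Delta$ by $w(I)+1$ of the $x_i^q$ raises some exponent to at least $n$. Hence $\ell^{q(w(I)+1)}u=0$, and $\ell$ is not a strong Lefschetz element.
\end{proof}

\begin{corollary}\label{cor:frobenius}
Let $q$ be a power of $p$. Then $X$ fails to have the strong Lefschetz property in each of the following cases:
\begin{enumerate}
    \item[(i)] $n\le q\le t$;
    \item[(ii)] $q<n\le2q$ and $q(n-q+1)\le t$;
    \item[(iii)] $m\le q<n$ and $M'+f\ge q$, where $M'$ is the sum of the $m$ largest of the $q$ numbers
    \[
        r-1,\ r-3,\ \dots,\ 1-r,\quad s-1,\ s-3,\ \dots,\ 1-s.
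    \]
\end{enumerate}
\end{corollary}
\begin{proof}
For (i) and (ii), take $I=\{0,\dots,m-1\}$. Then $d(I)=0$ and $w(I)\le\max\{0,n-q\}$.

For (iii), every $I\subseteq\{0,\dots,q-1\}$ of size $m$ satisfies
\[
    2d(I)+qw(I)=m(n-m)+\sum_{a\in I}\omega(a).
\]
The listed numbers are $\omega(0),\dots,\omega(q-1)$, and they are symmetric about zero. So we can choose $I$ with $\sum_{a\in I}\omega(a)=-M'$. Then $2d(I)+q(w(I)+1)=t-f-M'+q\le t$.
\end{proof}

\subsection{Two blocks of size one}

This is the case $m=2$.

\begin{proposition}\label{pro:m2}
Let $n\ge3$ and $p\le t=2n-3$, and let $q$ be the largest power of $p$ with $q\le t$. Then $\Fl(1,1,n-2)$ has the strong Lefschetz property if and only if either $p$ is odd and $2n\equiv\pm1\pmod q$, or $p=2$ and $n\in\{3,5\}$.
\end{proposition}
\begin{proof}
Suppose the property holds. By Corollary~\ref{cor:frobenius}(i), $q<n$. We have $f=1$ and $M'\ge2\max\{r,s\}-4$. So Corollary~\ref{cor:frobenius}(iii) gives $2\max\{r,s\}\le q+2$, that is, $|2r-q|\le2$. For odd $p$ this says $2n\equiv\pm1\pmod q$. For $p=2$, the inequalities $q<n$ and $2q>2n-3$ force $n=q+1$. Then $r=1$, so $q\in\{2,4\}$.

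Conversely, let $p$ be odd and $2n\equiv\pm1\pmod q$. Then $2n\mp1$ is an odd multiple of $q$ larger than $q$, so $n>q$. Put $Z=\PP^{n-1}\times\PP^{n-1}$. For each power $q'\le q$ we have $\{r,s\}=\{(q'\pm1)/2\}$, and so $M_{q'}(Z)=q'-1$. A larger power $q'$ is odd and exceeds $2n-3$, so it exceeds $\dim Z$.

By Theorem~\ref{thm:criterion} and rescaling, $\ell=x_1-x_2$ is a strong Lefschetz element of $A(Z)=K[x_1,x_2]/(x_1^n,x_2^n)$. (This case of the criterion is due to Cook~\cite{Co}.) Now $\Delta=\ell$. If $g$ has degree $j\le t/2$ and $\ell^{t-2j}g=0$ in $A(X)$, then \eqref{eq:gysin} gives $\ell^{2n-2-2j}g=0$ in $A(Z)$, and hence $g=0$. So $\ell$ is a strong Lefschetz element of $X$.

Finally, let $p=2$ and $\ell=x_1+zx_2$. For $j\le n-2$, the monomials of degree $j$ form a basis of $A(X)_j$. In this basis the form $(u,v)\mapsto\int uv\,\ell^{t-2j}$ has matrix $(g_{n-1-i-i'})_{0\le i,i'\le j}$, where
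\[
    \sum_a g_ay^a=(1+y)(1+zy)^{t-2j}.
\]
For $n=3$ the determinants are $z+z^2$ and $1+z+z^2$. For $n=5$ they are
\[
    z^3+z^4,\qquad z^5,\qquad z^4+z^5,\qquad 1+z+z^2+z^3+z^4.
\]
None of these polynomials is zero, so a general $z\in K$ works.
\end{proof}

\subsection{The remaining flags of type \texorpdfstring{$A$}{A}}

\begin{proposition}\label{pro:m3}
Let $m\ge3$ and $p\le t$. Then $X$ has the strong Lefschetz property if and only if $X=\Fl(1,2,2)$ and $p=3$.
\end{proposition}
\begin{proof}
Let $q$ be the largest power of $p$ with $q\le t$. Then
\begin{equation}\label{eq:maximal}
    t<pq\le q^2.
\end{equation}
By Corollary~\ref{cor:frobenius}(i) we may assume $q<n$. We compare $m$ with $q$.

{\em (a) $m\le q-2$.} The list in Corollary~\ref{cor:frobenius}(iii) is symmetric about zero, so $M'$ is at least the sum of its two largest terms. That sum is at least $q-2$. Since $f\ge m-1\ge2$, the property fails.

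{\em (b) $m=q-1$.} Here $q\geq4$, $M'=\max\{r,s\}-1$, and $f\ge q-2$. If $q\ge5$, then $M'\ge2$, and the property fails. If $q=4$, then $t<8$ by \eqref{eq:maximal}, which leaves only $X=\Fl(1,1,1,1)$. There $f=3$ and $M'\ge1$, so the property fails again.

{\em (c) $m=q$.} Here $M'=0$, so the property fails if $f\ge q$. Otherwise $X=\Fl(1,q-1,k)$ with $k\ge q-1$, and $t=qk+q-1$. By \eqref{eq:maximal} we get $k=q-1$, $t=q^2-1$, and $q=p$. Thus $n=2q-1$. Take
\[
    I=\{0,1,\dots,q-3\}\cup\{q-1,q\}.
\]
Then $d(I)=2$ and $w(I)=q-2$. Lemma~\ref{lem:frobenius} shows that the property fails if $4+q(q-1)\le q^2-1$, that is, if $q\ge5$. Only $X=\Fl(1,2,2)$ with $p=3$ remains.

{\em (d) $m\ge q+1$.} We have
\[
    t=\frac12\sum_ik_i(n-k_i)\ge\frac{nm}{2}\ge\frac{n(q+1)}{2}.
\]
So $n<2q$ by \eqref{eq:maximal}, and
\[
    t-q(n-q+1)\ge\frac{(q-1)(2q-n)}{2}>0.
\]
The property fails by Corollary~\ref{cor:frobenius}(ii).

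It remains to treat $\Fl(1,2,2)$ with $p=3$. This variety fibres over $\PP^4$ with fibre $\Gr(2,4)$. The product $\PP^4\times\Gr(2,4)$ has dimension $8$, so only $q=3$ must be tested, and $M_3=1+1<3$. Theorem~\ref{thm:criterion} and Lemma~\ref{lem:bundle} now give the property.
\end{proof}

\subsection{Large bad primes in the symplectic case}

Proposition~\ref{pro:flag-large} has no analogue for the symplectic group. For even $n\ge8$, let $\IG(3,n)$ be the Grassmannian of isotropic $3$-planes in a symplectic space of dimension $n$. Its dimension is $t=3n-12$.

\begin{proposition}\label{pro:symplectic}
If $p>3n-12$ and $p$ divides $4n^2-26n+37$, then $\IG(3,n)$ fails to have the strong Lefschetz property. Consequently, for every constant $C$, some $\IG(3,n)$ fails to have the property in a characteristic $p>C\dim\IG(3,n)$.
\end{proposition}
\begin{proof}
Let $s_\lambda$ denote the Schur classes of the dual tautological bundle, and put $\ell=s_1$ and $a=n-3$. The class of $\IG(3,n)$ in $\Gr(3,n)$ is $s_{21}$, and the restriction map on integral cohomology is surjective (see \cite{BKT}). So $H^2$ is generated by $\ell$, and $H^4$ by $\ell^2$ and $s_{11}$. The Gram determinant of these two classes for the form $\int uv\,\ell^{t-4}$ is $N_0N_2-N_1^2$, where
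\[
    N_i=\int_{\Gr(3,n)}s_{21}\,s_{11}^i\,\ell^{t-2i}.
\]

The hook length formula, applied to the complement of $\lambda$ in the $3\times a$ rectangle, gives
\[
    \int_{\Gr(3,n)}s_\lambda\,\ell^{3a-|\lambda|}=\kappa\,(3a-|\lambda|)!\;s_\lambda(1,1,1)\prod_{(i,j)\in\lambda}(a+i-j),
\]
with $\kappa>0$ independent of $\lambda$. By Pieri's rule,
\[
    s_{21}s_{11}=s_{32}+s_{311}+s_{221},\qquad s_{21}s_{11}^2=s_{43}+2s_{421}+2s_{331}+2s_{322}.
\]
We have $s_{21}(1,1,1)=8$. For the seven partitions on the right-hand sides, in order, the values of $s_\lambda(1,1,1)$ are $15,6,3,24,15,6,3$. Therefore
\[
    \frac{N_1}{N_0}=\frac{a^2-a-1}{(a-1)(3a-4)},\qquad
    \frac{N_2}{N_0}=\frac{a(3a^2-4a-5)}{3(a-1)(3a-4)(3a-5)},
\]
and so
\[
    N_0N_2-N_1^2=\frac{N_0^2\,(a-3)(4a^2-2a-5)}{3(a-1)^2(3a-4)^2(3a-5)}.
\]
This is non-zero, so $\ell^2$ and $s_{11}$ form an integral basis of $H^4$. A prime $p>t=3a-3$ does not divide the denominator. Since $4a^2-2a-5=4n^2-26n+37$, the first claim follows.

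For the second claim we use a theorem of Nagell~\cite{Na}: if $g\in\ZZ[y]$ is irreducible of degree at least two, and $P_x$ is the largest prime factor of $g(1)\cdots g(x)$, then $P_x/x\to\infty$. Apply this to $g(y)=16y^2-52y+37$ and take $n=2y$.
\end{proof}

For example, the $12$-dimensional variety $\IG(3,8)$ fails to have the property in characteristic $17$, and the $18$-dimensional variety $\IG(3,10)$ fails to have it in characteristic $59$.

\section{Conclusions}\label{sec:conclusions}

Theorem~\ref{thm:criterion} and Propositions~\ref{pro:gr2}, \ref{pro:gr3}, \ref{pro:spinor}, and~\ref{pro:exceptional} together give the first classification.

\begin{theorem}\label{thm:hermitian}
Let $X$ be an irreducible compact Hermitian symmetric space of dimension $t$, and let $K$ be an infinite field of characteristic $p>0$. If $p>t$, then $X$ has the strong Lefschetz property over $K$. If $p\le t$, let $q$ be the largest power of $p$ with $q\le t$. Then $X$ has the property in exactly the following cases:
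\begin{enumerate}
    \item[(i)] $X$ is a projective space;
    \item[(ii)] $X$ is a quadric with $t\ge3$, and $p$ is odd;
    \item[(iii)] $X\cong\Gr(2,n)$ with $n\ge4$, and either $p$ is odd and $2n\equiv\pm1\pmod q$, or $2n=3p-3$, or $(n,p)=(5,2)$;
    \item[(iv)] $X$ and $p$ appear in the table below.
\end{enumerate}
\[
\begin{array}{l|l@{\qquad\quad}l|l}
    X&p&X&p\\ \hline
    \Gr(3,6),\ \Gr(3,7)&5&S_6,\ L_6&3,5\\
    S_3,\ L_3&3,5&S_7,\ L_7&11\\
    S_4,\ L_4&5,7&\text{Cayley plane}&5,7,11\\
    S_5,\ L_5&3,5,7&\text{Freudenthal variety}&11,13,17
\end{array}
\]
\end{theorem}

Propositions~\ref{pro:flag-large}, \ref{pro:m2}, and~\ref{pro:m3} cover the remaining flag varieties of $GL_n$.

\begin{theorem}\label{thm:flags}
Let $X=\Fl(k_1,\dots,k_c)$, where $c\ge3$, $k_1\le\dots\le k_c$, and $\sum k_i=n$. Let $t=\dim X$, and let $K$ be an infinite field of characteristic $p>0$. If $p>t$, then $X$ has the strong Lefschetz property over $K$. If $p\le t$, let $q$ be the largest power of $p$ with $q\le t$. Then $X$ has the property in exactly the following cases:
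\begin{enumerate}
    \item[(i)] $X=\Fl(1,1,n-2)$, $p$ is odd, and $2n\equiv\pm1\pmod q$;
    \item[(ii)] $X$ is $\Fl(1,1,1)$ or $\Fl(1,1,3)$, and $p=2$;
    \item[(iii)] $X=\Fl(1,2,2)$ and $p=3$.
\end{enumerate}
\end{theorem}

For complete flags this agrees with Theorem~\ref{thm:Patimo} in type $A$. By Proposition~\ref{pro:symplectic}, a classification for all $G/P$ cannot have the same shape, because the large bad primes depend on how values of irreducible polynomials factor. The small primes may still be accessible.

\begin{question}
For which of the remaining flag varieties $G/P$, and which primes $p\le\dim G/P$, does the strong Lefschetz property hold?
\end{question}

The {\em weak Lefschetz property} asks only that multiplication by $\ell$ have maximal rank in each degree. For a Grassmannian of odd dimension $t$ it is decided by the single determinant $D_{(t-1)/2}$. In even dimension the decisive map need not be square, and our method does not apply.

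\begin{question}
In which characteristics does $\Gr(k,n)$ have the weak Lefschetz property?
\end{question}

\end{document}
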